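\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ma}{\mathbb P}
\newcommand{\Sm}{\mathcal H}
\newcommand{\Pm}{\mathcal H^{++}}
\newcommand{\K}{\mathcal K}
\newcommand{\rd}{\mathrm d}
\newcommand{\Hf}{\mathsf S}
\newcommand{\dFR}{d_{FR}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[The small-noise limit on the Fisher-Rao space]{A short proof of the small-noise limit on the non-commutative Fisher-Rao space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monsaingeon and Vorotnikov proved that the Schr\"odinger problem for matrix-valued probability measures $\Gamma$-converges to the Fisher-Rao geodesic problem as the temperature vanishes. We give an elementary proof that starts from the definitions and keeps the full generality of their theorem, including singular and degenerate measures and both the strong and the weak-$*$ topologies. It rests on a dual formula for the distance and on a computation along a single trajectory of the heat flow. The dual formula also yields their theorem that the entropy is $\frac12$-convex along every geodesic.
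\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Optimal transport and quantum information meet in the geometry of positive semi-definite (PSD) matrices. On the quantum side the basic quantity is the \emph{fidelity} \cite{U76}, which for positive-definite $a,b$ has the variational description
\begin{equation}\label{e:alberti}
2\tr\big(a^{1/2}ba^{1/2}\big)^{1/2}=\min_{Z>0}\ \tr\big(aZ+bZ^{-1}\big),
\end{equation}
see \cite{Al83} and \cite[Theorem 2]{BJL}. On the transport side, the minimizer $Z$ is the optimal map between the Gaussians with covariances $a$ and $b$.

In \cite{MV}, Monsaingeon and Vorotnikov extended this geometry to the \emph{Fisher-Rao space} $\Ma$ of PSD-valued measures of unit mass. They equipped $\Ma$ with an entropy $E$, a heat flow $\Hf_s$ and a Fisher information $F$, and studied the \emph{Schr\"odinger problem}
$$
\frac12\int_0^1|\dot G_t|^2\,\rd t+\frac{\eps^2}2\int_0^1F(G_t)\,\rd t\quad\to\ \min,
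\qquad G_0,G_1\mbox{ prescribed}.
$$
Their main result \cite[Theorem 7]{MV} is the $\Gamma$-convergence of this functional to the kinetic action as $\eps\to0$, for endpoints of finite entropy. Their recovery curves have the form $\Hf_{h(t)}G_t$, as in \cite{BM}. The curve and the flow then move simultaneously, so the proof needs a velocity field for the composite curve, a chain rule for $E$ along it, and a delicate argument for the continuity of $E$ at $t=0,1$ \cite[Lemmas 7.2--7.6]{MV}. These steps rely in turn on a characterization of $AC^2$ curves and on the theory of the ambient Hellinger cone.

Two later proofs work in abstract metric spaces. Monsaingeon, Tamanini and Vorotnikov \cite{MTV} keep the same curves. Ambrosio and Brena \cite[Section 3]{AB}, building on \cite{ABB}, run the flow for the same time from every point of the curve and reattach the endpoints along flow lines. Both assume that the flow satisfies an evolution variational inequality (EVI), and both take the squared metric slope of $E$ as the Fisher information. To use them on $\Ma$ one must first prove the EVI, which already implies the geodesic convexity of $E$ \cite{DS}. One must also identify the slope and establish weak-$*$ lower semicontinuity.
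\\

Our first contribution is a proof that needs none of these ingredients. We borrow the shape of the recovery curves from \cite{AB}, the closest earlier work, and replace the gradient-flow theory by the identity
\begin{equation}\label{e:intro}
2\cos\frac{\dFR(A,B)}2=\inf_{Z(\cdot)>0}\int_\Omega\big(\rd A:Z+\rd B:Z^{-1}\big).
\end{equation}
The right-hand side is an infimum of linear functions of $(A,B)$. Its upper semicontinuity gives the $\Gamma-\liminf$. Its concavity shows that the heat flow, which is affine, does not increase distances, and this is the key to the $\Gamma-\limsup$. The entropy enters only through the derivative of $\log\det$ along a line segment.

Formula \eqref{e:intro} is the expected analogue of \eqref{e:alberti}, and the underlying link with the Bures distance between states was anticipated in \cite[Remark 5.2]{MV}. The point here is that it follows directly from the dynamical definition of $\dFR$. One trigonometric interpolation between $I$ and $Z$ supplies both the competitor and the test function certifying its optimality. The competitor is the familiar Bures geodesic, cf.\ \cite{U96,BJL}. The test function solves a Riccati equation, in the manner of the scalar Hellinger duality of \cite{LMS,LS}.

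Our second contribution is a direct derivation from \eqref{e:intro} of the $\frac12$-convexity of $E$ \cite[Theorem 8]{MV}. It comes down to the arithmetic-geometric mean inequality for eigenvalues, much as in McCann's argument \cite{McC}. For Hessian computations in the finite-dimensional and scalar cases, see \cite{Mo} and \cite{CCHHW}.
\\

Section~\ref{s:not} lists the notation. Section~\ref{s:prel} recalls the definitions and estimates the heat flow. Formula \eqref{e:intro} is proved in Section~\ref{s:dual}, and the two theorems in Section~\ref{s:main}. Appendix~\ref{s:app} proves a classical fact about curves in metric spaces. From \cite{MV} we use only definitions.

\section{Notations and conventions}\label{s:not}

\begin{itemize}
\item $\Omega$ is separable, locally compact and metrizable.
\item $\Sm$ and $\Pm$ denote the Hermitian and the positive-definite complex $d\times d$ matrices. We write $X:Y=\operatorname{Re}\tr(X^*Y)$, $|X|^2=X:X$ and $X^{Sym}=\frac12(X+X^*)$.
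\item $\Ma$ consists of the PSD-valued Radon measures $G$ on $\Omega$ with $\tr G(\Omega)=1$.
\item For $G\in\Ma$ and $\Sm$-valued Borel functions $U,V$ we put
$$
\pr GU=\int_\Omega\rd G:U,\qquad (U,V)_G=\int_\Omega\rd G\,U:V,\qquad \|U\|_G^2=(U,U)_G=\pr G{U^2}.
$$
The bilinear form $(\cdot,\cdot)_G$ is symmetric and nonnegative.
\item The weak-$*$ topology is defined by test functions in $C_0(\Omega;\Sm)$, and the $TV$ norm by test functions $\Psi\in C_b(\Omega;\Sm)$ with $|\Psi|\le1$. The space of $TV$-continuous curves is $C([0,1];\Ma)$.
\item $\Lambda$ is a nonnegative scalar Radon measure with $\Lambda(\Omega)=1/d$, so that $\Lambda I\in\Ma$. The Lebesgue decomposition of $G$ is written $G=g\Lambda+G^\perp$.
\item For $a,b\in\Pm$ we set
$$
Z(a,b):=a^{-1/2}\big(a^{1/2}ba^{1/2}\big)^{1/2}a^{-1/2}\in\Pm .
$$
This matrix depends continuously on $(a,b)$ and solves $ZaZ=b$.
\item A curve $x$ in a metric space $(X,\varrho)$ is $AC^2$ if $\varrho(x_s,x_t)\le\int_s^tv$ for some $v\in L^2$ and all $s\le t$. The least such $v$ is the metric speed $|\dot x|$, see \cite[Theorem 1.1.2]{AGS}. The \emph{kinetic action} is $\K(x)=\frac12\int|\dot x_t|^2\,\rd t$ for $AC^2$ curves, and $+\infty$ for all others. Equivalently (Lemma~\ref{l:riesz}),
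\begin{equation}\label{e:part}
2\K(x)=\sup_{t_0<\dots<t_n}\ \sum_{i=1}^n\frac{\varrho^2(x_{t_{i-1}},x_{t_i})}{t_i-t_{i-1}} .
\end{equation}
\end{itemize}

\section{Preliminaries}\label{s:prel}

\subsection{The Fisher-Rao space}

\begin{defi}[\cite{MV}]
A pair $(G_t,U_t)_{t\in[0,1]}$, with $G\in C([0,1];\Ma)$ and $U$ an $\Sm$-valued Borel function, is \emph{admissible} if its \emph{energy} $\int_0^1\|U_t\|_{G_t}^2\,\rd t$ is finite and
\begin{equation}\label{e:weak}
\pr{G_t}{\Psi_t}-\pr{G_s}{\Psi_s}=\int_s^t\Big(\pr{G_r}{\partial_r\Psi_r}+(U_r,\Psi_r)_{G_r}\Big)\,\rd r
\end{equation}
for all $s,t\in[0,1]$ and $\Psi\in C^1([0,1];C_b(\Omega;\Sm))$. The number $\dFR^2(A,B)$ is the infimum of the energies of admissible pairs with $G_0=A$, $G_1=B$.
\end{defi}

If $G$ is $C^1$ for the $TV$ norm and $\partial_tG_t=(G_tU_t)^{Sym}$ for a.e.\ $t$, then \eqref{e:weak} holds by the product rule.

Reversing time shows that $\dFR$ is symmetric. Concatenating two paths, run in times $\theta$ and $1-\theta$, gives $\dFR^2(A,C)\le\frac1\theta\dFR^2(A,B)+\frac1{1-\theta}\dFR^2(B,C)$. The infimum over $\theta$ is the triangle inequality. For time-independent $\Psi$, \eqref{e:weak} and the Cauchy-Schwarz inequality give
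\begin{equation}\label{e:tv}
\|A-B\|_{TV}\le\dFR(A,B).
\end{equation}
Thus $\dFR$ is a distance; its finiteness will be part of Proposition~\ref{p:dual}. On $\Ma$, the action $\K$ always refers to $\dFR$.

\subsection{The heat flow}

The entropy, the Fisher information and the heat flow of \cite{MV} are
$$
E(G)=-\int_\Omega\log\det g\,\rd\Lambda,\qquad
F(G)=\int_\Omega\tr(g^{-1}-I)\,\rd\Lambda,\qquad
\Hf_sG=e^{-s}G+(1-e^{-s})\Lambda I .
$$
Here $-\log\det g$ and $\tr g^{-1}$ equal $+\infty$ when $g$ is singular. Both $-\log\det g$ and $\tr(g^{-1}-I)$ dominate $\tr(I-g)$, whose integral is nonnegative, so $E,F\ge0$. By Fatou's lemma $F$ is $TV$-lower semicontinuous, hence Borel along continuous curves.

\begin{lem}\label{l:heat}
For $A\in\Ma$ and $0\le r<s$ we have
\begin{gather}
F(\Hf_sA)\le\frac1s,\qquad\int_0^sF(\Hf_\sigma A)\,\rd\sigma\le E(A),\label{e:F}\\
\dFR^2(\Hf_rA,\Hf_sA)\le(s-r)\int_r^sF(\Hf_\sigma A)\,\rd\sigma,\qquad \dFR(A,\Hf_sA)\le2\sqrt s.\label{e:speed}
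\end{gather}
\end{lem}

\begin{proof}
Write $A=a\Lambda+A^\perp$. The absolutely continuous part of $\Hf_sA$ has density $a_s=e^{-s}a+(1-e^{-s})I\ge(1-e^{-s})I$. Hence $F(\Hf_sA)\le(e^s-1)^{-1}\le1/s$.

If $E(A)<\infty$, then $a>0$ holds $\Lambda$-a.e., and $\partial_\sigma\log\det a_\sigma=\tr(a_\sigma^{-1}-I)\ge-d$. By Tonelli's theorem the integral in \eqref{e:F} equals $E(A)-E(\Hf_sA)\le E(A)$.

For general $A$, let $N$ be a $\Lambda$-null Borel set carrying $A^\perp$, and put $V_s=\mathbf 1_{\Omega\setminus N}\,a_s^{-1}-I$ for $s>0$. Then
$$
(\Hf_sA)V_s=\Lambda I-\Hf_sA=\partial_s\Hf_sA,
\qquad
\|V_s\|^2_{\Hf_sA}=\int_\Omega\tr a_s^{-1}\,\rd\Lambda-2+1=F(\Hf_sA).
$$
So for any strictly increasing $C^1$ function $h\ge0$, the pair $(\Hf_{h(t)}A,\,h'(t)V_{h(t)})$ has energy $\int_0^1h'(t)^2F(\Hf_{h(t)}A)\,\rd t$, and it is admissible when this is finite. The choice $h(t)=r+(s-r)t$ gives the first bound in \eqref{e:speed}. The choice $h(t)=st^2$ gives the second, since then $(h')^2F(\Hf_hA)\le(h')^2/h=4s$.
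\end{proof}

\section{A dual formula for the Fisher-Rao distance}\label{s:dual}

For $A,B\in\Ma$ and a Borel map $Z:\Omega\to\Pm$, let
$$
J_{A,B}(Z):=\pr AZ+\pr B{Z^{-1}}\in(0,+\infty].
$$
The infimum of $J_{A,B}$ does not change if we allow only $Z=e^H$ with $H\in C_c(\Omega;\Sm)$. Indeed, if $J_{A,B}(Z)<\infty$, truncating the eigenvalues of $Z$ to $[1/n,n]$ gives $Z_n\to Z$ with $Z_n^{\pm1}\le Z^{\pm1}+I$. By Lusin's theorem, each $\log Z_n$ is the $\tr(A+B)$-a.e.\ limit of a bounded sequence in $C_c(\Omega;\Sm)$. Dominated convergence applies to both approximations.

Given $c\in(0,\pi)$ and $Z$, we interpolate between $I$ and $Z$ as follows: for $t\in[0,1]$,
\begin{equation}\label{e:T}
p_t=\frac{\sin((1-t)c)}{\sin c},\qquad q_t=\frac{\sin(tc)}{\sin c},\qquad T_t=p_tI+q_tZ,\qquad W_t=\dot T_tT_t^{-1}.
\end{equation}
These matrices are Hermitian and commute, and $T_t>0$. From $p_t+q_te^{\mathrm ic}=e^{\mathrm itc}$ and $\ddot T_t=-c^2T_t$ we read off
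\begin{gather}
p_t^2+q_t^2+2p_tq_t\cos c=1,\qquad \dot p_t^2+\dot q_t^2+2\dot p_t\dot q_t\cos c=c^2,\label{e:trig}\\
\dot W_t=-c^2I-W_t^2.\label{e:ric}
\end{gather}

\begin{prop}[Duality]\label{p:dual}
For all $A,B\in\Ma$ we have $\dFR(A,B)\le\pi$ and
\begin{equation}\label{e:dual}
2\cos\frac{\dFR(A,B)}2=\inf_ZJ_{A,B}(Z).
\end{equation}
\end{prop}

\begin{proof}
For $A=B$ this follows from $Z+Z^{-1}\ge2I$, with equality at $Z=I$. Assume $A\ne B$.

{\it Step 1: $T$ gives a competitor.}
Let $\lambda=\frac1{2d}\tr(A+B)$, which has mass $1/d$. For $s>0$, let $A_s,B_s$ be the images of $A,B$ under the heat flow \emph{with reference measure $\lambda$}. Then $A_s=a\lambda$ and $B_s=b\lambda$, with $a,b$ bounded and uniformly positive-definite. For $Z=Z(a,b)$, the equation $ZaZ=b$ gives
$$
\pr{A_s}{Z^2}=1,\qquad \pr{A_s}Z=\pr{B_s}{Z^{-1}}>0 .
$$
Moreover $2-2\pr{A_s}Z=\|Z-I\|^2_{A_s}>0$, since $A_s\ne B_s$. Thus $\pr{A_s}Z=\cos c$ for some $c\in(0,\pi/2)$.

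With this $c$, the $TV$-smooth curve $G_t=T_taT_t\,\lambda$ joins $A_s$ to $B_s$. It satisfies $\partial_tG_t=W_tG_t+G_tW_t=(G_t\,2W_t)^{Sym}$, and by \eqref{e:trig}
$$
\tr G_t(\Omega)=\pr{A_s}{T_t^2}=1,\qquad\|2W_t\|_{G_t}^2=4\pr{A_s}{\dot T_t^2}=4c^2 .
$$
Therefore $\dFR(A_s,B_s)\le2c<\pi$. As $A\le e^sA_s$ and $B\le e^sB_s$,
$$
\inf J_{A,B}\le e^sJ_{A_s,B_s}(Z)=2e^s\cos c\le2e^s\cos\frac{\dFR(A_s,B_s)}2 .
$$
By \eqref{e:speed}, applied with $\lambda$ in place of $\Lambda$, we have $|\dFR(A_s,B_s)-\dFR(A,B)|\le4\sqrt s$. Letting $s\to0$ proves $\dFR(A,B)\le\pi$ and the inequality $\ge$ in \eqref{e:dual}.

{\it Step 2: $W$ gives a test function.}
Now take any $Z=e^H$ with $H\in C_c(\Omega;\Sm)$, and any $c$ with $\frac12\dFR(A,B)<c<\pi$. Choose an admissible pair $(G,U)$ from $A$ to $B$ with energy at most $4c^2$. The function $W$ in \eqref{e:T} belongs to $C^1([0,1];C_b(\Omega;\Sm))$, so \eqref{e:weak} and \eqref{e:ric} give
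$$
\pr B{W_1}-\pr A{W_0}=\int_0^1\Big((U_t,W_t)_{G_t}-\|W_t\|^2_{G_t}-c^2\Big)\rd t
\le\frac14\int_0^1\|U_t\|_{G_t}^2\,\rd t-c^2\le0 .
$$
Since
$$
W_0=\frac c{\sin c}\big(Z-I\cos c\big),\qquad W_1=\frac c{\sin c}\big(I\cos c-Z^{-1}\big),
$$
this says $2\cos c\le J_{A,B}(Z)$. Let $c\downarrow\frac12\dFR(A,B)$ and take the infimum over $Z$.
\end{proof}

\begin{cor}\label{c:dual}
The distance $\dFR$ is weakly-$*$ lower semicontinuous on $\Ma\times\Ma$, and $\dFR(\Hf_sA,\Hf_sB)\le\dFR(A,B)$ for all $A,B\in\Ma$ and $s\ge0$.
\end{cor}

\begin{proof}
For $H\in C_c(\Omega;\Sm)$, the quantity $J_{A,B}(e^H)=2+\pr A{e^H-I}+\pr B{e^{-H}-I}$ is weakly-$*$ continuous in $(A,B)\in\Ma\times\Ma$. Hence $\inf J_{A,B}$ is upper semicontinuous. Next, $J_{\Lambda I,\Lambda I}\ge2\ge\inf J_{A,B}$, so
$$
J_{\Hf_sA,\Hf_sB}=e^{-s}J_{A,B}+(1-e^{-s})J_{\Lambda I,\Lambda I}\ge\inf J_{A,B}.
$$
Both claims follow from \eqref{e:dual}, because $\arccos$ is continuous and decreasing.
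\end{proof}

\section{$\Gamma$-convergence and geodesic convexity}\label{s:main}

For $G\in C([0,1];\Ma)$ put $\mathcal F(G)=\int_0^1F(G_t)\,\rd t$. Given $G_0,G_1\in\Ma$, let $\iota_{G_0,G_1}$ be $0$ on the curves that run from $G_0$ to $G_1$, and $+\infty$ on the others.

\begin{theo}\label{t:gamma}
If $G_0,G_1\in\Ma$ have finite entropy, then
$$
\Gamma-\lim_{\eps\to0}\Big[\K+\frac{\eps^2}2\mathcal F+\iota_{G_0,G_1}\Big]=\K+\iota_{G_0,G_1}
$$
on $C([0,1];\Ma)$. This holds for uniform convergence in $\dFR$, for uniform convergence in $TV$, and for pointwise-in-time weak-$*$ convergence.
\end{theo}

\begin{proof}
By \eqref{e:tv} the three topologies are listed from strongest to weakest. We prove the lower bound in the last and the upper bound in the first.

{\it Step 1: the $\Gamma-\liminf$.}
By \eqref{e:part} and Corollary~\ref{c:dual}, $\K$ is a supremum of functions that are lower semicontinuous for the pointwise weak-$*$ topology. The endpoint constraint is closed in that topology. So $\K+\iota_{G_0,G_1}$ is lower semicontinuous, and the lower bound follows from $\mathcal F\ge0$.

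{\it Step 2: the $\Gamma-\limsup$.}
We may assume that $G$ runs from $G_0$ to $G_1$ and that $\K(G)<\infty$. For $\eps<1/4$ let $\tau=\sqrt\eps$, and define
$$
G^\eps_t:=
\begin{cases}
\Hf_{\eps t}\,G_0, & 0\le t\le\tau,\\
\Hf_{\eps\tau}\,G_{(t-\tau)/(1-2\tau)}, & \tau\le t\le1-\tau,\\
\Hf_{\eps(1-t)}\,G_1, & 1-\tau\le t\le1 .
\end{cases}
$$
The pieces match, and the endpoints are $G_0,G_1$.

On $[0,\tau]$, \eqref{e:speed} and \eqref{e:part} bound the kinetic action by $\frac\eps2\int_0^{\eps\tau}F(\Hf_\sigma G_0)\,\rd\sigma$. The term $\frac{\eps^2}2\int_0^\tau F(G_t^\eps)\,\rd t$ equals this same number. By \eqref{e:F} the first piece therefore costs at most $\eps E(G_0)$. Likewise, the last piece costs at most $\eps E(G_1)$.

On $[\tau,1-\tau]$ the kinetic action is at most $\K(G)/(1-2\tau)$ by Corollary~\ref{c:dual}, and $F(G^\eps_t)\le1/(\eps\tau)$ by \eqref{e:F}. Hence $G^\eps$ is $AC^2$, and
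\begin{equation}\label{e:rec}
\K(G^\eps)+\frac{\eps^2}2\mathcal F(G^\eps)\le\frac{\K(G)}{1-2\sqrt\eps}+\frac{\sqrt\eps}2+\eps\big(E(G_0)+E(G_1)\big)\xrightarrow[\eps\to0]{}\K(G).
\end{equation}

Finally, each $G^\eps_t$ has the form $\Hf_sG_r$ with $s\le\eps\tau$ and $|r-t|\le\tau$. By \eqref{e:speed} and \eqref{e:part},
\[
\sup_{t\in[0,1]}\dFR(G^\eps_t,G_t)\le2\sqrt{\eps\tau}+\sqrt{2\tau\K(G)}\xrightarrow[\eps\to0]{}0 .\qedhere
\]
\end{proof}

\begin{remark}
The semicontinuity in Step 1 is topological, so the theorem holds for both the sequential and the neighbourhood definitions of the $\Gamma$-limit. The error in \eqref{e:rec} is $O(\sqrt\eps)$. The auxiliary estimate \cite[Lemma 7.6]{MV} has the better error $O(\eps)$, which we do not recover and which neither theorem requires.
\end{remark}

We turn to convexity. As in \cite{MV}, a geodesic is a curve with $\dFR(G_s,G_t)=|t-s|\,\dFR(G_0,G_1)$ for all $s,t\in[0,1]$.

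\begin{theo}\label{t:convex}
Along every geodesic $G$ in $(\Ma,\dFR)$, and for every $\theta\in(0,1)$,
$$
E(G_\theta)\le(1-\theta)E(G_0)+\theta E(G_1)-\frac14\theta(1-\theta)\,\dFR^2(G_0,G_1).
$$
\end{theo}

\begin{proof}
Write $A,M,B$ for $G_0,G_\theta,G_1$, and $a,m,b$ for the $\Lambda$-densities of their absolutely continuous parts. We may assume $A\neq B$ and $E(A),E(B)<\infty$. Fix a $\Lambda$-null Borel set $N$ that carries the three singular parts and outside which $a,b>0$. Let $c=\frac12\dFR(A,B)\in(0,\pi/2]$, and let $p=p_\theta$, $q=q_\theta$ be as in \eqref{e:T}. On $\Omega\setminus N$ put $Z=Z(a,b)$ and $T=pI+qZ$.

{\it Step 1: $m=TaT$ holds $\Lambda$-a.e.}
Let $\Delta_{A,B}:=J_{A,B}-\inf J_{A,B}\ge0$ denote the defect of optimality. For any Borel $Y:\Omega\to\Pm$ and $R=pI+qY$, the relation $pR^{-1}+qYR^{-1}=I$ gives
$$
pJ_{A,M}(R)+qJ_{M,B}(YR^{-1})=1+p^2+q^2+pqJ_{A,B}(Y)=2+pq\,\Delta_{A,B}(Y),
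$$
where the last equality uses \eqref{e:trig} and \eqref{e:dual}. Since $G$ is a geodesic, \eqref{e:dual} also gives
$$
p\inf J_{A,M}+q\inf J_{M,B}=2p\cos(\theta c)+2q\cos((1-\theta)c)=2 .
$$
Subtracting, and dropping the nonnegative term $q\Delta_{M,B}(YR^{-1})$, we obtain
\begin{equation}\label{e:defect}
\Delta_{A,M}(pI+qY)\le q\,\Delta_{A,B}(Y).
\end{equation}

Outside $N$ the matrix $Z$ minimizes the integrand of $J_{A,B}$, because $b=ZaZ$ implies
$$
\big(a:Y+b:Y^{-1}\big)-\big(a:Z+b:Z^{-1}\big)=a:(Y-Z)Y^{-1}(Y-Z)\ge0 .
$$
So $J_{A,B}$ has a minimizing sequence whose terms all equal $Z$ outside $N$. By \eqref{e:defect}, $J_{A,M}$ has a minimizing sequence whose terms all equal $T$ outside $N$. Replace $T$ there by $T^{1/2}e^{rH}T^{1/2}$, with $H:\Omega\to\Sm$ bounded and Borel. This cannot lower the limit of $J_{A,M}$ along the sequence. Hence
$$
r\mapsto\int_{\Omega\setminus N}\Big(T^{1/2}aT^{1/2}:e^{rH}+T^{-1/2}mT^{-1/2}:e^{-rH}\Big)\rd\Lambda
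$$
is finite and minimal at $r=0$. Finiteness means that the two PSD coefficients are integrable, so we may differentiate under the integral. As $H$ is arbitrary, $T^{1/2}aT^{1/2}=T^{-1/2}mT^{-1/2}$ holds $\Lambda$-a.e., which is the claim.

{\it Step 2: a scalar inequality.}
For $z>0$ the weighted arithmetic-geometric mean inequality reads
$$
p+qz\ge e^{\kappa}z^\theta,\qquad\kappa:=(1-\theta)\log\frac p{1-\theta}+\theta\log\frac q\theta .
$$
Apply it to the eigenvalues of $Z$. Since $(\det Z)^2=\det b/\det a$, Step 1 yields
$$
\log\det m=\log\det a+2\log\det T\ge(1-\theta)\log\det a+\theta\log\det b+2d\kappa .
$$
Integration against $\Lambda$ gives $E(M)\le(1-\theta)E(A)+\theta E(B)-2\kappa$.

It remains to bound $\kappa$. The function $\log\frac{\sin x}x+\frac{x^2}6$ decreases on $(0,\pi)$, because $\cot x\le\frac1x-\frac x3$ there. Comparing its values at $\theta c$ and $(1-\theta)c$ with its value at $c$, we get
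\[
2\kappa\ge\frac{c^2}3\Big[(1-\theta)\big(1-(1-\theta)^2\big)+\theta(1-\theta^2)\Big]=\theta(1-\theta)c^2=\frac14\theta(1-\theta)\,\dFR^2(A,B).\qedhere
\]
\end{proof}

\appendix
\section{A lemma on metric curves}\label{s:app}

The following is the metric form of F.~Riesz's classical criterion for a square-integrable derivative.

\begin{lem}\label{l:riesz}
Formula \eqref{e:part} holds for every map $x$ from a compact interval to a metric space $(X,\varrho)$.
\end{lem}

\begin{proof}
Call the supremum $\Sigma$. The Cauchy-Schwarz inequality gives $\Sigma\le2\K(x)$. Conversely, suppose $\Sigma<\infty$, so that $x$ is $\frac12$-H\"older. Let $v_n$ equal $\varrho(x_s,x_t)/(t-s)$ on each cell $(s,t)$ of the $n$-th dyadic partition. Then $\|v_n\|_{L^2}^2\le\Sigma$, so a subsequence converges weakly to some $v$ with $\|v\|_{L^2}^2\le\Sigma$. For dyadic points $s<t$ and large $n$, the triangle inequality gives $\varrho(x_s,x_t)\le\int_s^tv_n$. Hence $\varrho(x_s,x_t)\le\int_s^tv$, and by continuity this extends to all $s<t$. Thus $x$ is $AC^2$ and $2\K(x)\le\|v\|_{L^2}^2\le\Sigma$.
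\end{proof}

\end{document}
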